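\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\alt}{\mathrm{Alt}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\ha}{\widehat{a}}
\newcommand{\eps}{\varepsilon}

\title{Thresholding Bandit for Dose-ranging:\\ A Short Proof of Asymptotic Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garivier, M\'enard and Rossi showed that Direct-tracking finds the Gaussian arm whose mean is nearest to a threshold with an asymptotically minimal expected number of samples, whether or not the means are known to increase. We give a short, self-contained proof of this theorem, for the same algorithm and for a family of stopping thresholds that contains theirs. One martingale controls both the probability of error and the time needed to learn the means, and the rest of the argument is deterministic. We also prove that the optimal proportions are unique, a fact that the original analysis uses without proof.
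\end{abstract}

\section{Introduction}

A dose-ranging trial looks for the dose of a drug whose toxicity is nearest to a prescribed level. \citet{GMR17} model it as a Gaussian bandit problem with one arm per dose, where the answer may be wrong with probability at most $\delta$. They treat arbitrary means and increasing means. In both settings they show that the best expected duration of the trial is equivalent to $T^*\log(1/\delta)$ as $\delta\to0$, for a characteristic time $T^*$, and that the Direct-tracking algorithm attains it. This note gives a simpler proof of their result.

\paragraph{Content.}
The original proof obtains correctness from the peeling inequality of \citet{MCP14} and a union bound over time. For the sample complexity, it combines formulas for $T^*$, Berge's maximum theorem, concentration and tracking lemmas imported from best-arm identification, a sequence of typical events, and two lemmas that invert the stopping threshold. It also needs the optimal proportions to be unique, which is asserted by analogy with best-arm identification.

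Our proof has three parts.
\begin{itemize}
\item \emph{One martingale.} We mix likelihood ratios with a prior that has a power singularity at the origin, tuned so that each of the $K$ arms costs a factor $t^{1/K}$. The resulting bound is compared directly with the threshold, without peeling, summation over time or inversion. It also gives the consistency of the empirical means.
\item \emph{Uniqueness.} For arbitrary means, it follows from the inequality between harmonic and arithmetic means. For increasing means, it comes down to the fact that a law on three given points is determined by its first two moments.
\item \emph{One pathwise bound.} Once the empirical means have settled, it suffices to look at the last draw of each arm. Since the square root of the transportation cost is a distance to a set, the triangle inequality replaces the maximum theorem.
\end{itemize}
The only probabilistic result we quote for the main theorem is Ville's inequality.

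\paragraph{Connections to the State of the Art.}
The algorithm and the overall plan (explore, estimate, track, stop) are due to \citet{GK16}, who also control tracking through the overshoot of each count; see \citet{AGS08} for an earlier tracking rule. The shortest analysis of this plan that we know is that of \citet[Chapter~33]{LS20}, and we take from it the idea of bounding the stopping time by integrable last-exit times. It concerns unstructured best-arm identification, with a threshold that grows like a multiple of $K\log t$, so it covers neither the increasing case nor the threshold used here.

\citet{KK21} treat general identification problems under assumptions on the problem. Their thresholds grow more slowly in $t$ than ours, at the price of hierarchical priors and a Chernoff optimization. \citet{DK19} and \citet{PBC25} do without uniqueness, but for a different sampling rule, cumulative tracking. \citet[Remark~8]{DK19} explain why Direct-tracking may fail when the optimal proportions are not unique. None of these results therefore yields the theorem as it stands.

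The method of mixtures with priors singular at the origin goes back to \citet{Rob70}; see also \citet{Min22}. Restricting the mixture to a window near the maximum likelihood is a standard device, used for instance by \citet{AR25}, and products of mixtures over arms appear in \citet{GK16} and \citet{KK21}. Uniqueness for Gaussian best-arm identification is known, through a scalar equation \citep{GK16,BGK22}. The expressions of the transportation cost and the reduction to three arms are due, in slightly different form, to \citet{GMR17}, and we derive them again. We have not found an earlier proof of uniqueness in the increasing case.

\paragraph{Organization.}
Section~\ref{sec:lb} recalls the lower bound and states the uniqueness of the optimal proportions. Section~\ref{sec:alg} gives the algorithm and the main theorem, and Section~\ref{sec:ccl} concludes. Complete proofs are in the three appendices.

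\subsection{Notation and Setting}

There are $K\ge2$ arms, and arm $a$ has law $\mathcal N(\mu_a,1)$. Given a threshold $S\in\R$, let $\M$ be the set of $\mu\in\R^K$ for which $|\mu_a-S|$ has a single minimizer $a^*_\mu$, the optimal arm. Let $\I=\{\mu\in\M:\mu_1<\dots<\mu_K\}$. Throughout, $\cS$ is either $\M$ or $\I$. We write $\Sigma_K$ for the set of probability vectors on the arms, and $x_+=\max(x,0)$.

\paragraph{Definition of a $\delta$-correct algorithm.}
At round $t$, an algorithm selects an arm $A_t$ from its past observations and sees $Y_t$, whose conditional law is $\mathcal N(\mu_{A_t},1)$. It halts at a stopping time $\tau_\delta$ and returns an arm $\ha$. For $\delta\in(0,1)$, it is \emph{$\delta$-correct on $\cS$} if every $\mu\in\cS$ satisfies $\P_\mu(\tau_\delta<\infty)=1$ and $\P_\mu(\ha\ne a^*_\mu)\le\delta$. The vectors of counts and of empirical means after $t$ rounds are $N(t)$ and $\hmu(t)$. The value of $\hmu_a(t)$ when $N_a(t)=0$ is irrelevant.

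\section{Lower Bounds}\label{sec:lb}

For $x\in\M$, let $\alt(x)=\{\lambda\in\cS:a^*_\lambda\ne a^*_x\}$. For $\omega\in\R_+^K$, define a seminorm and the transportation cost by
\[
\|u\|_\omega^2=\sum_{a=1}^K\omega_a\frac{u_a^2}{2}\,,\qquad
F(\omega,x)=\inf_{\lambda\in\alt(x)}\|x-\lambda\|_\omega^2\,.
\]
As an infimum of non-negative linear forms, $F(\cdot,x)$ is non-decreasing in each coordinate, positively homogeneous, concave and upper semicontinuous. In particular it attains its maximum on $\Sigma_K$, and the characteristic time is defined by
\[
T^*_\cS(\mu)^{-1}=\max_{\omega\in\Sigma_K}F(\omega,\mu)\,.
\]
This maximum is positive, because all vectors near $\mu$ have the same optimal arm as $\mu$.

\begin{theorem}[\citealp{GMR17}]\label{th:lb}
If $\delta\le1/2$ and $\mu\in\cS$, every algorithm that is $\delta$-correct on $\cS$ satisfies $\E_\mu[\tau_\delta]\ge T^*_\cS(\mu)\,\kl(\delta,1-\delta)$, where $\kl$ is the binary relative entropy.
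\end{theorem}

We have nothing to add to the usual proof \citep{KCG16,GK16}, which is recalled in Appendix~\ref{app:lb} for completeness.

\subsection{On the Characteristic Time and the Optimal Proportions}

The analysis of the algorithm needs a single fact about the geometry of $\M$ and $\I$.

\begin{proposition}\label{prop:unique}
For every $\mu\in\cS$, the function $F(\cdot,\mu)$ has exactly one maximizer $\omega^*$ in $\Sigma_K$.
\end{proposition}

In the non-monotonic case, the optimality of a vector of weights is a system of linear inequalities in the inverse weights. The harmonic mean of two distinct solutions would be a solution of smaller total mass.

In the increasing case, $F$ is the minimum of two costs, one for each neighbour of the optimal arm. One of them, when it is attained, is half the variance of a centred law on three points, and this determines the weights. The other has a unique maximizer, which is explicit.

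\section{An Asymptotically Optimal Algorithm}\label{sec:alg}

Let $U_t=\{a:N_a(t)<\sqrt t-K/2\}$. When $\hmu(t)\in\M$, let $\omega(t)$ be a maximizer of $F(\cdot,\hmu(t))$ in $\Sigma_K$. Otherwise $\omega(t)$ may be any element of $\Sigma_K$. All ties are broken by an arbitrary measurable rule.

\medskip
\noindent\textbf{Algorithm 1} (Direct-tracking).
\begin{description}
\item[Sampling rule.] If $U_t\ne\emptyset$, then $A_{t+1}$ is a least sampled arm of $U_t$ (a \emph{forced} draw). Otherwise $A_{t+1}$ maximizes $t\,\omega_a(t)-N_a(t)$ over the arms $a$.
\item[Stopping rule.] $\tau_\delta$ is the first $t\ge1$ such that $\hmu(t)\in\M$ and $F\big(N(t),\hmu(t)\big)>\beta(t,\delta)$.
\item[Decision rule.] $\ha$ is the optimal arm of $\hmu(\tau_\delta)$.
\end{description}

\begin{theorem}[Asymptotic optimality]\label{th:main}
Let $\cS\in\{\M,\I\}$, $C\ge\big(10(K+1)\big)^K$, $\rho\ge K$, and
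\[
\beta(t,\delta)=\log(tC/\delta)+\rho\log\log(tC/\delta)\,.
\]
Then Algorithm~1 is $\delta$-correct on $\cS$ for every $\delta\in(0,1)$, and for every $\mu\in\cS$,
\[
\limsup_{\delta\to0}\frac{\E_\mu[\tau_\delta]}{\log(1/\delta)}\le T^*_\cS(\mu)\,.
\]
\end{theorem}

The theorem of \citet{GMR17} is the case $\rho=3K+2$ and
\[
C=e^{K+1}\Big(\frac2K\Big)^{K}\big(2(3K+2)\big)^{3K}\frac4{\log3}
\;\ge\;\Big(\frac{16(3K+2)^3}{K}\Big)^K\ge\big(10(K+1)\big)^K .
\]
The proof of Theorem~\ref{th:main} is in Appendix~\ref{app:main}. Its probabilistic content is the following lemma, proved in Appendix~\ref{app:dev}. Set
\[
Z_t=\|\hmu(t)-\mu\|^2_{N(t)}\,,\qquad \varphi(z)=\frac{e^z}{\big(10(K+z)\big)^K}\,.
\]
The function $\varphi$ is increasing on $\R_+$, since $(\log\varphi)'(z)=z/(K+z)$.

\begin{lemma}\label{lem:dev}
For every sampling rule, every $\mu\in\R^K$ and every $\delta>0$,
\[
\P_\mu\big(\exists t\ge1:\ \varphi(Z_t)\ge t/\delta\big)\le\delta\,.
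\]
In particular, $\P_\mu(Z_t\ge z)\le t/\varphi(z)$ for all $t\ge1$ and $z\ge0$.
\end{lemma}

\section{Conclusion}\label{sec:ccl}

The optimality of Direct-tracking follows from one application of Ville's inequality and the uniqueness of the optimal proportions. Appendix~\ref{app:main} uses only two properties of the dose-ranging problem: the answer is constant near $\mu$, and $\omega^*$ is unique at $\mu$. It applies to any Gaussian identification problem with these properties, even if some optimal weights vanish. Both the martingale bound and the triangle inequality rely on the quadratic form of the Gaussian divergence, and we make no claim for other exponential families.

\appendix

\section{Proofs for the Lower Bounds}\label{app:lb}

\begin{proof}[Proof of Theorem~\ref{th:lb}]
Assume $\E_\mu[\tau_\delta]<\infty$ and let $n=\E_\mu[N(\tau_\delta)]$. For $\lambda\in\alt(\mu)$, let $\ell$ be the log-likelihood ratio of $\mu$ against $\lambda$ at time $\tau_\delta$. Optional stopping gives $\E_\mu[\ell]=\|\mu-\lambda\|_n^2$. For an event $E$ determined at time $\tau_\delta$ we have $\P_\lambda(E)=\E_\mu[e^{-\ell}\mathbf 1_E]$, so Jensen's inequality gives $\E_\mu[\ell\,\mathbf 1_E]\ge\P_\mu(E)\log\big(\P_\mu(E)/\P_\lambda(E)\big)$. Add these bounds for $E=\{\ha\ne a^*_\mu\}$ and its complement. Since $\P_\mu(E)\le\delta\le1-\delta\le\P_\lambda(E)$, we get $\|\mu-\lambda\|_n^2\ge\kl(\delta,1-\delta)$. Hence $\kl(\delta,1-\delta)\le F(n,\mu)\le\E_\mu[\tau_\delta]/T^*_\cS(\mu)$.
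\end{proof}

We turn to Proposition~\ref{prop:unique}. By translation, assume $S=0$. Write $a=a^*_\mu$, $F=F(\cdot,\mu)$ and $F^*=T^*_\cS(\mu)^{-1}>0$, and let $\omega,\omega'$ be two maximizers of $F$ in $\Sigma_K$. By homogeneity,
\begin{equation}\label{eq:mass}
\text{no } v\in\R_+^K \text{ of total mass less than $1$ satisfies } F(v)\ge F^*.
\end{equation}

\subsection{Uniqueness in the Increasing Case}

\paragraph{Reduction to one parameter.}
For an increasing vector $\lambda$, the difference $\lambda_{c+1}^2-\lambda_c^2$ has the sign of $\lambda_c+\lambda_{c+1}$, and this sum increases with $c$. So $a$ is the unique optimal arm of $\lambda$ exactly when $\lambda_{a-1}+\lambda_a<0<\lambda_a+\lambda_{a+1}$, where a condition on a missing arm is omitted. Consider the two sets of non-decreasing vectors
\[
\Lambda^-=\{\lambda_1\le\dots\le\lambda_K,\ \lambda_{a-1}+\lambda_a\ge0\},\qquad
\Lambda^+=\{\lambda_1\le\dots\le\lambda_K,\ \lambda_a+\lambda_{a+1}\le0\}.
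\]
Their union contains $\alt(\mu)$. Moreover $\alt(\mu)$ is dense in this union, as it contains all its points whose coordinates have distinct absolute values. Thus $F=\min(F^-,F^+)$, where $F^\pm(v)=\inf_{\lambda\in\Lambda^\pm}\|\mu-\lambda\|_v^2$ is concave. We set $F^-=+\infty$ if $a=1$, and $F^+=+\infty$ if $a=K$.

If $\lambda\in\Lambda^-$, then $\theta=\lambda_a$ is non-negative, $\lambda_{a-1}\ge-\theta$, and $\lambda_c\ge\theta$ for $c\ge a$. Conversely, for any $\theta\ge0$, raising the coordinates of $\mu$ just enough to meet these inequalities produces an element of $\Lambda^-$. The same reasoning applies to $\Lambda^+$, with $\theta=-\lambda_a$. Therefore $F^\pm(v)=\min_{\theta\ge0}D^\pm(\theta,v)$, where
\begin{align*}
2D^-(\theta,v)&=v_{a-1}(-\mu_{a-1}-\theta)_+^2+\sum_{c\ge a}v_c(\theta-\mu_c)_+^2\,,\\
2D^+(\theta,v)&=v_{a+1}(\mu_{a+1}-\theta)_+^2+\sum_{c\le a}v_c(\theta+\mu_c)_+^2\,.
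\end{align*}
These functions of $\theta\in\R$ are convex and differentiable. They are non-decreasing beyond $R=\|\mu\|_\infty$, so the minima are attained in $[0,R]$.

\paragraph{Maximizers are carried by three arms.}
Let $|c-a|\ge2$, $g=|\mu_c-\mu_a|\in(0,2R]$ and $\kappa=(1-g/(2R))^2<1$. For $\theta\in[0,R]$, in either formula, the coefficient of $v_a$ is $y^2$ for some $y\in[0,2R]$, and the coefficient of $v_c$ is $0$ or $(y-g)_+^2\le\kappa y^2$. Replacing $(v_a,v_c)$ by $(v_a+\kappa v_c,0)$ therefore does not decrease $F$. By \eqref{eq:mass}, every maximizer vanishes outside $\{a-1,a,a+1\}$.

\paragraph{End of the proof.}
By the symmetry $\mu\mapsto(-\mu_K,\dots,-\mu_1)$, we may assume $\mu_a\ge0$. By concavity, $\bar\omega=(\omega+\omega')/2$ is also a maximizer. There are two cases.

\emph{Case 1: $F^-(\bar\omega)=F^*$.} Let $\theta\ge0$ satisfy $D^-(\theta,\bar\omega)=F^*$. The numbers $D^-(\theta,\omega)$ and $D^-(\theta,\omega')$ are at least $F^*$ and have average $F^*$, so both equal $F^*$. Hence, for $v\in\{\omega,\omega'\}$, the point $\theta$ minimizes $D^-(\cdot,v)$ on $\R_+$. Since $\mu_a\ge0$, this function is non-increasing on $\R_-$, so $\theta$ is a global minimizer and the derivative vanishes there. Put
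\[
e_{a-1}=-(-\mu_{a-1}-\theta)_+\,,\qquad e_a=(\theta-\mu_a)_+\,,\qquad e_{a+1}=(\theta-\mu_{a+1})_+\,,
\]
omitting the last one if $a=K$. Both $\omega$ and $\omega'$ solve
\[
\sum_{|c-a|\le1}v_c=1\,,\qquad\sum_{|c-a|\le1}v_ce_c=0\,,\qquad\sum_{|c-a|\le1}v_ce_c^2=2F^*>0\,.
\]
The last two equations force one $e_c$ to be negative and another to be positive. It follows that $e_{a-1}<0\le e_{a+1}<e_a$ (or $e_{a-1}<0<e_a$ if $a=K$). This is a Vandermonde system with distinct nodes, so $\omega=\omega'$.

\emph{Case 2: $F^-(\bar\omega)>F^*=F^+(\bar\omega)$.} If some $v\in\Sigma_K$ had $F^+(v)>F^*$, then by concavity a small step from $\bar\omega$ towards $v$ would make both $F^-$ and $F^+$ exceed $F^*$. So $\max_{\Sigma_K}F^+=F^*$, and both $\omega$ and $\omega'$ maximize $F^+$. Take
\[
\theta=(\mu_{a+1}-\mu_a)/2>0\,,\qquad m=(\mu_{a+1}+\mu_a)/2>0\,.
\]
In $2D^+(\theta,v)$, the coefficients of $v_a$ and $v_{a+1}$ equal $m^2$, and all the others are smaller. Hence $F^+(v)\le m^2/2$ on $\Sigma_K$. Equality holds if and only if $v$ is carried by $\{a,a+1\}$ and $\partial_\theta D^+(\theta,v)=m(v_a-v_{a+1})$ vanishes. The only maximizer of $F^+$ is thus given by $v_a=v_{a+1}=1/2$, and again $\omega=\omega'$.\qed

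\subsection{Uniqueness in the Non-monotonic Case}

Here $\alt(\mu)$ is a dense subset of $\bigcup_{b\ne a}\{\lambda:|\lambda_b|\le|\lambda_a|\}$. To reach $|\lambda_b|\le|\lambda_a|$ from $\mu$, arms $a$ and $b$ must move by a total of at least $\Delta_b=|\mu_b|-|\mu_a|>0$, and any split of $\Delta_b$ between them is feasible. By the Cauchy--Schwarz inequality,
\[
F(v)=\min_{b\ne a}\frac{\Delta_b^2}{2(1/v_a+1/v_b)}\,,
\]
which is $0$ if some weight vanishes. So $F(v)\ge F^*$ means that all weights are positive and $1/v_a+1/v_b\le\Delta_b^2/(2F^*)$ for every $b\ne a$. The coordinatewise harmonic mean of $\omega$ and $\omega'$ satisfies these inequalities. Its mass is less than $1$ unless $\omega=\omega'$, and \eqref{eq:mass} concludes.\qed

\section{Correctness and Asymptotic Optimality of Algorithm 1}\label{app:main}

Fix $\mu\in\cS$ and write $T^*=T^*_\cS(\mu)$. The sampling rule does not involve $\delta$, and we let it run forever.

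\paragraph{Probability of error.}
Let $L=\log(tC/\delta)\ge1$. Since $K+L+K\log L\le(K+1)L$,
\[
\varphi\big(\beta(t,\delta)\big)\ge\varphi(L+K\log L)\ge\frac{e^LL^K}{\big(10(K+1)L\big)^K}\ge\frac t\delta\,.
\]
If the algorithm stops at time $t$ with a wrong answer, then $\mu\in\alt(\hmu(t))$, and so
\[
Z_t\ge F\big(N(t),\hmu(t)\big)>\beta(t,\delta)\,.
\]
By Lemma~\ref{lem:dev}, the probability that this happens for some $t$ is at most $\delta$. The finiteness of $\tau_\delta$ will follow from \eqref{eq:path}.

\paragraph{A neighbourhood of $\mu$.}
Fix $\eps\in(0,1)$, and let $\eta=\frac{\eps}{3K}\min\{\omega^*_a:\omega^*_a>0\}$. There is an $\alpha>0$ such that, whenever $\|x-\mu\|_\infty\le\alpha$,
\begin{enumerate}
\item[(i)] $x\in\M$ and $\alt(x)=\alt(\mu)$;
\item[(ii)] $F(\omega^*,x)\ge(1-\eps)/T^*$;
\item[(iii)] every maximizer $\omega$ of $F(\cdot,x)$ in $\Sigma_K$ satisfies $\|\omega-\omega^*\|_\infty<\eta$.
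\end{enumerate}
Indeed, (i) holds for small $\alpha$. The triangle inequality then gives
\[
\big|\sqrt{F(\omega,x)}-\sqrt{F(\omega,\mu)}\big|\le\|x-\mu\|_\omega\le\alpha\qquad\text{for all }\omega\in\Sigma_K\,.
\]
This yields (ii) for small $\alpha$. It also shows that a maximizer of $F(\cdot,x)$ maximizes $\sqrt{F(\cdot,\mu)}$ up to $2\alpha$. By upper semicontinuity and Proposition~\ref{prop:unique}, the maximum of $F(\cdot,\mu)$ over the compact set $\{\omega\in\Sigma_K:\|\omega-\omega^*\|_\infty\ge\eta\}$ is less than $1/T^*$. So (iii) holds for small $\alpha$.

\paragraph{The empirical means settle.}
In the first $t$ rounds, an arm can be forced only while its count is below $\sqrt t$, so at most $K\lceil\sqrt t\rceil$ draws are forced. If $N_a(t)<\sqrt{t/2}-K/2$, then $a\in U_s$ for all $t/2\le s<t$, so at least $\lfloor t/2\rfloor$ draws are forced. For all $t$ larger than a constant depending on $K$, we therefore have $\min_aN_a(t)\ge\sqrt{t/2}-K/2\ge\sqrt t/2$. For these $t$, Lemma~\ref{lem:dev} gives
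\[
p_t:=\P_\mu\big(\|\hmu(t)-\mu\|_\infty>\alpha\big)\le\P_\mu\big(Z_t\ge\alpha^2\sqrt t/4\big)\le\frac{t}{\varphi(\alpha^2\sqrt t/4)}\,.
\]
Let $\sigma\ge1$ be the smallest integer such that $\|\hmu(t)-\mu\|_\infty\le\alpha$ for all $t\ge\sigma$. It does not depend on $\delta$, and $\E_\mu[\sigma]\le1+\sum_{t\ge1}t\,p_t<\infty$.

\paragraph{The counts follow.}
Suppose that arm $a$ is drawn at round $s+1$, with $s\ge\sigma$. If the draw is forced, then $N_a(s)<\sqrt s$. If not, then $s\,\omega_a(s)-N_a(s)$ is the largest of $K$ numbers with sum zero, and (iii) gives $N_a(s)\le s(\omega^*_a+\eta)$. Apply this to the last draw of arm $a$ up to time $t$, noting that $N_a(t)\le\sigma$ if there is no such draw after round $\sigma$. For all $t\ge\sigma/\eta^2$ we obtain
\[
N_a(t)\le\sigma+\sqrt t+t(\omega^*_a+\eta)\le t(\omega^*_a+3\eta)\,.
\]
The counts sum to $t$, so $N_a(t)\ge t(\omega^*_a-3K\eta)$. By the choice of $\eta$, this gives $N_a(t)\ge(1-\eps)\,t\,\omega^*_a$ for every arm, the bound being trivial when $\omega^*_a=0$. By (i), monotonicity, homogeneity and (ii), for all $t\ge\sigma/\eta^2$,
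\begin{equation}\label{eq:growth}
\hmu(t)\in\M\qquad\text{and}\qquad F\big(N(t),\hmu(t)\big)\ge(1-\eps)^2\,t/T^*.
\end{equation}

\paragraph{Asymptotic optimality.}
Let $r=(1-\eps)^3/T^*$. If $t\ge\log(1/\delta)/r$, then $\beta(t,\delta)\le\beta(t,e^{-rt})=rt+O(\log t)$. This is less than $(1-\eps)^2t/T^*$ once $t\ge t_1$, for a constant $t_1$ that does not depend on $\delta$. Together with \eqref{eq:growth}, this shows that for every $\delta\in(0,1)$,
\begin{equation}\label{eq:path}
\tau_\delta\le1+\max\Big(\frac{T^*\log(1/\delta)}{(1-\eps)^3},\ \frac{\sigma}{\eta^2},\ t_1\Big)\,.
\end{equation}
In particular $\tau_\delta$ is almost surely finite. Bound the maximum by the sum, take expectations and divide by $\log(1/\delta)$. Letting $\delta\to0$ and then $\eps\to0$ proves Theorem~\ref{th:main}.\qed

\section{A Deviation Bound}\label{app:dev}

We use the inequality of \citet{Vil39}: a non-negative martingale with $M_0=1$ satisfies $\P(\exists t:M_t\ge1/\delta)\le\delta$ for every $\delta>0$.

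\begin{proof}[Proof of Lemma~\ref{lem:dev}]
The function
\[
\pi(u)=\frac{1}{2K|u|}\,\min\Big(|u|,\frac1{|u|}\Big)^{2/K}
\]
is a probability density on $\R$. It is even, and it is non-increasing in $|u|$ because $K\ge2$. For each $u\in\R^K$, the likelihood ratio $\prod_{s\le t}\exp\big(u_{A_s}(Y_s-\mu_{A_s})-u_{A_s}^2/2\big)$ is a non-negative martingale started at $1$. By Tonelli's theorem, so is its average $M_t$ under $\pi^{\otimes K}$.

Fix $t\ge1$, and let $x_a=\hmu_a(t)-\mu_a$ and $z_a=N_a(t)x_a^2/2$, so that $Z_t=\sum_az_a$. Completing the square gives
\[
M_t=e^{Z_t}\prod_{a=1}^KJ_a\,,\qquad J_a=\int_\R e^{-N_a(t)(u-x_a)^2/2}\,\pi(u)\,\mathrm du\,.
\]
Suppose $n=N_a(t)\ge1$, and by symmetry $x_a\ge0$. Let $y=1+x_a\sqrt n=1+\sqrt{2z_a}$, and keep only the interval $[x_a,\,y/\sqrt n]$, which has length $1/\sqrt n$. Since $y\ge1$ and $1\le n\le t$,
\[
J_a\ge\frac{\pi(y/\sqrt n)}{\sqrt{e\,n}}
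\ge\frac{(y\sqrt n)^{-2/K}}{2\sqrt e\,Ky}
\ge\frac{t^{-1/K}}{2\sqrt e\,Ky^2}
\ge\frac{t^{-1/K}}{10K(1+z_a)}\,.
\]
The last step uses $y^2\le3(1+z_a)$ and $6\sqrt e<10$. The final bound also holds when $N_a(t)=0$, as $J_a=1$ in that case. The inequality of arithmetic and geometric means gives $\prod_aK(1+z_a)\le(K+Z_t)^K$. Hence $M_t\ge\varphi(Z_t)/t$, and Ville's inequality proves the first claim. The second follows by taking $\delta=t/\varphi(z)$.
\end{proof}

\end{document}
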